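\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ow}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Su}{\operatorname{SU}}
\newcommand{\So}{\operatorname{SO}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness for complexity one $\Su(2)$ and $\So(3)$ actions]
{A short proof of uniqueness for complexity one Hamiltonian
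$\Su(2)$ and $\So(3)$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang found complete invariants for Hamiltonian $\Su(2)$ and $\So(3)$
actions of complexity one on compact six-manifolds. We give a short proof
of both the local and the global uniqueness theorem. It uses no
classification theorem for circle or torus actions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \textbf{Hamiltonian $G$-manifold} $(M,\ow,\Phi)$ is a symplectic manifold
with an action of a compact connected Lie group $G$ and an equivariant
\textbf{moment map} $\Phi\colon M\to\fg^*$, which satisfies
$\iota(\xi_M)\ow=-d\langle\Phi,\xi\rangle$ for $\xi\in\fg$. By an
\textbf{isomorphism} we mean an equivariant symplectomorphism intertwining
the moment maps. The \textbf{reduced spaces} are the quotients
$M_\alpha=\Phi^{-1}(\alpha)/G_\alpha$, and the action has
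\textbf{complexity one} if the generic nonempty reduced space is a surface.

Torus actions whose reduced spaces are points were classified by Delzant
\cite{D}. For complexity one, circle actions on four-manifolds were
classified by Karshon \cite{K}, after work of Audin \cite{Au} and
Ahara--Hattori \cite{AH}, and higher dimensions were treated by Karshon and
Tolman \cite{KT1,KT2}. Iglesias \cite{Ig} dealt with $\So(3)$ in dimension
four, and Chiang \cite{C} with $\Su(2)$ and $\So(3)$ in dimension six.

This paper reproves the two main theorems of \cite{C}, under the standing
assumptions made there. Thus, throughout, \emph{$G$ is $\Su(2)$ or
$\So(3)$, and $(M,\ow,\Phi)$ and $(M',\ow',\Phi')$ are compact connected
six dimensional Hamiltonian $G$-manifolds with effective actions of
complexity one.} Complexity one means here that the \textbf{principal
stabilizer}, the stabilizer of a generic point, is finite. We fix an
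invariant norm on $\fg^*$ and write $Z=\Phi^{-1}(0)$. Primes refer to $M'$.

The invariants are as follows. The \textbf{Duistermaat--Heckman function}
sends $\alpha$ to the symplectic area of $M_\alpha$. The \textbf{genus at}
$\alpha$ is the genus of $M_\alpha$, a point having genus zero. It is shown
in \cite{C} that this number does not depend on $\alpha\in\Phi(M)$, and it
is called the \textbf{genus} of $M$. We use it only where $|\Phi|$ is
smallest.

The \textbf{isotropy representation} of an orbit $G\cdot x$ is the
symplectic representation of $G_x$ on $T_xM$, up to isomorphism and
conjugation in $G$. An orbit is \textbf{exceptional} if all other nearby
orbits on its level of $|\Phi|$ have strictly smaller stabilizers. The
\textbf{isotropy data at $0$} list the isotropy representations of the
exceptional orbits in $Z$. The \textbf{isotropy skeleton} is the subspace
of $M/G$ formed by all exceptional orbits. An \textbf{isomorphism of
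skeletons} is a homeomorphism $f$ preserving $|\Phi|$ and the isotropy
representations. A map $F$ \textbf{induces} $f$ if $F(\orbit)=f(\orbit)$
for every exceptional orbit $\orbit$ in its domain.

The zero fiber is \textbf{short} if it is one orbit, and \textbf{tall} if
it contains more than one. Let $Z^\reg$ be the union of its nonexceptional
orbits, and put $M_0^\reg=Z^\reg/G$. If $Z$ is tall and its principal
stabilizer is a circle, then $Z^\reg\to M_0^\reg$ is a bundle of
two-spheres. The orientations of the fibers form a double cover, whose
class $w_1\in H^1(M_0^\reg;\Z_2)$ is the \textbf{first Stiefel--Whitney
class}. We say that $w_1$ and $w_1'$ \textbf{agree} if they correspond
under some homeomorphism $M_0\to M_0'$ that respects the isotropy data.

Sections \ref{S:models}--\ref{S:local} prove the local theorem.

\begin{theorema}[Chiang]
Suppose that $Z$ and $Z'$ are nonempty. Then $M$ and $M'$ are isomorphic
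over some invariant neighborhood of $0\in\fg^*$ exactly when the following
agree:
\begin{itemize}
\item the Duistermaat--Heckman functions near $0$;
\item the isotropy data and the genus at $0$;
\item the principal stabilizers of $Z$ and $Z'$;
\item the classes $w_1$ and $w_1'$, when they are defined.
\end{itemize}
\end{theorema}

Sections \ref{S:cross}--\ref{S:global} prove the global theorem.

\begin{theoremb}[Chiang]
Suppose that $\Phi(M)=\Phi'(M')$. Then $M$ and $M'$ are isomorphic exactly
when their isotropy skeletons are isomorphic and the following agree: the
Duistermaat--Heckman functions, the genera, the principal stabilizers, and,
when they are defined, the principal stabilizers and first
Stiefel--Whitney classes of the zero fibers.
\end{theoremb}

\begin{remark}
The proof gives slightly more. Under these hypotheses every isomorphism of
skeletons is induced by an isomorphism $M\to M'$. Also, the
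Duistermaat--Heckman functions need only be compared near the minimum of
$|\Phi|$.
\end{remark}

The proof in \cite{C}, the only earlier one that we know, works in the
singular orbit space $M/G$. It builds diffeomorphisms there from invariant
theory, grommets and flattenings, patches them, and lifts them by \v{C}ech
cohomology. It also uses a spectral sequence and results of \cite{K,KT1}.

Two direct constructions replace all of this. First, for $G=\So(3)$, the
points of a tall zero fiber that are fixed by a maximal torus form a
\emph{smooth} symplectic surface $C$, even where $Z$ is singular. The
invariants at $0$ describe $C$ with its Weyl group action, and a suitable
map $C\to C'$ thickens to an isomorphism near $Z$. Second, this one local
isomorphism is carried up to the maximum of $|\Phi|$ by a gradient flow, so
no lifting problem arises.

Several ingredients are borrowed. The list of local models, which we derive
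again, is from \cite{C}. So are the treatment of short fibers, the use of
Weinstein's theorem for $\Su(2)$, and the observation that $w_1$ is
nontrivial around an exceptional orbit. Describing $M_0$ as a quotient of
$C$ by the Weyl group is in the spirit of the symplectic Chevalley
restriction theorems \cite{LMS,BLLT,CO}. The thickening is a relative form
of the proof of the constant rank embedding theorem; see \cite{W,BL}.
Combining a gradient flow with Smale's theorem and Moser's method is the
strategy of Karshon \cite{K}, which builds on \cite{AH}. For extensions
across critical levels see also \cite{Go,KW}. We need a relative version of
Karshon's argument, and we prove it in full.

\section{Local models along the zero fiber}\label{S:models}

Let $T\subset G$ be a maximal torus, $N$ its normalizer, and
$W=N/T\simeq\Z_2$. We use the fact that the moment map of a compact
connected Hamiltonian manifold has connected fibers \cite{LMTW}, and the
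following theorem \cite{Ma,GS1}.

\begin{theorem}[Local normal form]\label{T:normal}
Let $x\in Z$ have stabilizer $H$ and symplectic slice
$V=(\fg\cdot x)^\ow/(\fg\cdot x)$. A neighborhood of $G\cdot x$ is
isomorphic to a neighborhood of the zero section in the \textbf{local
model} $G\times_H(\fh^0\times V)$, the reduction of $T^*G\times V$ by $H$.
Its moment map is $[g,\mu,v]\mapsto g\cdot(\mu+\Phi_V(v))$, where
$\Phi_V\colon V\to\fh^*\simeq(\fh^0)^\perp$ is the quadratic moment map.
\end{theorem}

Symplectic representations of compact groups are classified by the
corresponding unitary ones, and
$T_xM\simeq(\fg/\fh\oplus\fh^0)\oplus V$. So the isotropy representation
determines $V$, and hence the model.

\begin{lemma}\label{L:table}
Every orbit in $Z$ has one of the seven types in Table \ref{Ta:models}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|l|l|}\hline
\emph{type} & $G$ & $H$ & $V$ & $Z$ & \emph{the orbit is}\\ \hline\hline
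1 & either & finite & $0$ & short & exceptional\\ \hline
2 & either & $T$ & $\C$, weight $n\neq0$ & short & exceptional\\ \hline
3 & $\Su(2)$ & $G$ & $\C^2\oplus\C$ & tall & nonexceptional\\ \hline
4 & $\So(3)$ & $N$ & $\C$, trivial & tall & nonexceptional\\ \hline
5 & $\So(3)$ & $T$ & $\C$, trivial & tall & nonexceptional\\ \hline
6 & $\So(3)$ & $N$ & $\C$, sign of $W$ & tall & exceptional\\ \hline
7 & $\So(3)$ & $G$ & $\R^3\otimes\C$ & tall & exceptional\\ \hline
\end{tabular}\vspace{.2cm}
\caption{Orbits in the zero fiber.}\label{Ta:models}
\end{table}

\begin{proof}
Up to conjugacy, $H$ is finite, $T$, $N$ or $G$, and
$\dim V=6-2\dim G/H$. A character of $N$ is trivial on the commutator
subgroup $T$. Since $M$ is connected, $G$ acts effectively on each model.
This determines $V$ when $H=G$. It also excludes types 4--6 for $\Su(2)$,
where $-1$ would act trivially.

The zero fiber of the model is $G\times_H\Phi_V^{-1}(0)$. In types 1 and 2
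it is one orbit, which is then all of the connected set $Z$. In type 3 it
is $0\oplus\C$, and in types 4--6 it is $G\times_HV$. In type 7 we have
$\Phi_V(q+ip)=q\times p$, so it is $G\cdot\C e$, where $e\in\R^3$ is a unit
vector fixed by $T$. The last two columns follow.
\end{proof}

The next lemma handles type 3, and later the minimum of $|\Phi|$ when $Z$
is empty. It rests on the equivariant symplectic neighborhood theorem
\cite{W}: if a symplectomorphism between compact components of fixed point
sets lifts to an equivariant isomorphism of their symplectic normal
bundles, then it extends to an equivariant symplectomorphism of
neighborhoods. We also use Moser's theorem \cite{Mo}: two positive area
forms on a connected surface, whose difference has compact support and
integral zero, differ by a compactly supported isotopy.

\begin{lemma}\label{L:surface}
Let $(H,Q)$ be $(\Su(2),\C^2)$, or $(S^1,\C)$ with a given weight $\pm1$.
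Let $\Sigma$ be a closed connected fixed surface with normal representation
$Q$ in a Hamiltonian $H$-manifold with proper moment map. Suppose that
$\Sigma$ is the whole fiber over $\alpha$. Then the germ of the manifold
along $\Sigma$ is determined up to isomorphism by $\alpha$, the genus of
$\Sigma$, and the Duistermaat--Heckman function near $\alpha$.
\end{lemma}

\begin{proof}
By Schur's lemma the normal bundle is $P\times_{\operatorname{U}(1)}Q$,
where $P\to\Sigma$ is a principal circle bundle and $\operatorname{U}(1)$
acts on $Q$ by scalars. Let $\theta$ be a connection form on $P$. By the
neighborhood theorem, we may assume that the symplectic form near $\Sigma$
is induced by
\[
\ow|_\Sigma+\ow_Q+d\bigl(\tfrac12|v|^2\theta\bigr)
\qquad\text{on } P\times Q,
\]
with moment map $\alpha+\Phi_Q(v)$. Every nonempty fiber of $\Phi_Q$ is one
$\operatorname{U}(1)$-orbit. So the reduced space at $\frac12|v|^2=r$ is
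$\Sigma$ with the form $\ow|_\Sigma+r\,d\theta$. Thus the
Duistermaat--Heckman function gives the area of $\Sigma$ and the degree of
$P$. Surfaces of equal genus and area are symplectomorphic, and a
symplectomorphism lifts to circle bundles of equal degree. The neighborhood
theorem finishes the proof.
\end{proof}

\section{The fixed surface of the maximal torus}\label{S:fixed}

In this section $G=\So(3)$ and the zero fibers are tall.

\begin{proposition}\label{P:tall}
Assume that the invariants of Theorem A agree. Let $f_0$ be a bijection
from the exceptional orbits in $Z$ to those in $Z'$ that preserves isotropy
representations. Then some isomorphism between neighborhoods of $Z$ and
$Z'$ acts on these orbits by $f_0$.
\end{proposition}

Let $C$ be the set of $T$-fixed points in $Z$, and put
$C^\reg=C\cap Z^\reg$. We first describe $C$, and then match it with $C'$.

\begin{lemma}\label{L:C}
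The set $C$ is a closed symplectic surface in $M$, possibly disconnected.
We have $M_0=C/W$ and $Z^\reg=G\times_NC^\reg$, and the reduced form on
$M_0^\reg$ pulls back to $\ow|_{C^\reg}$. One of the following holds.
\begin{enumerate}
\item The principal stabilizer of $Z$ is $N$, the group $W$ acts trivially
on $C$, and $Z$ contains no exceptional orbit.
\item The principal stabilizer of $Z$ is $T$, and $C\to M_0$ is a double
cover branched exactly at the exceptional orbits. The class of the cover
$C^\reg\to M_0^\reg$ is $w_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the models of types 4--6 the set $C$ is $N\times_HV$, and in type 7 it
is the line $\C e$. In each case it is a symplectic surface that meets
every orbit of the zero fiber in one $W$-orbit. This gives the first
assertions.

In types 6 and 7 the model provides a linear symplectic coordinate $z$ on
$C$. The group $W$ acts by $z\mapsto-z$, and points with $z\neq0$ have
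stabilizer $T$. So the orbits of type 4 form an open and closed subset of
the connected space $M_0$, which gives the two cases.

Finally, an orbit of type 5 meets $C$ in two points. Sending one or the
other to $e$ identifies the orbit equivariantly with the unit sphere. These
two identifications differ by the antipodal map, so they give the two
orientations of the orbit.
\end{proof}

In particular $M_0$ is a closed oriented surface. We use $z^2$ as a
coordinate on it at each branch point.

\begin{lemma}\label{L:match}
Under the hypotheses of Proposition \ref{P:tall}, there are a
$W$-equivariant symplectomorphism $\varphi\colon C\to C'$ and an
isomorphism $\psi$ between neighborhoods of the exceptional orbits of $Z$
and $Z'$, such that $\psi$ acts on these orbits by $f_0$ and
$\varphi=\psi$ where both are defined.
\end{lemma}

\begin{proof}
The surfaces $M_0$ and $M_0'$ have equal genus and area. In case (1) of
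Lemma \ref{L:C}, Moser's theorem gives $\varphi$.

In case (2), let $k\colon M_0\to M_0'$ be a homeomorphism that matches the
branch sets and satisfies $k^*w_1'=w_1$. The class $w_1$ equals $1$ on a
small loop around each branch point. It is therefore invariant under any
homeomorphism that permutes the branch points and is supported in a disc
containing all of them. It is also invariant under the reflection of a
standard model of $M_0$ with all branch points on the mirror, since this
reflection acts trivially on $H_1(M_0^\reg;\Z_2)$. Composing with such
maps, we may assume that $k$ preserves orientation and extends $f_0$.

After an isotopy fixing the branch points, $k$ is a diffeomorphism
\cite[\S1.4]{FM} and is the identity in the coordinates $z^2$ near these
points. It then preserves the reduced forms outside a compact subset of
$M_0^\reg$. By Moser's theorem we may assume that it preserves them on all
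of $M_0^\reg$.

Since $k^*w_1'=w_1$, the map $k$ lifts to a $W$-equivariant
symplectomorphism $\varphi\colon C^\reg\to C'^{\,\reg}$. Near a branch
point $\varphi$ is $z\mapsto\pm z$, so it extends to $C$. Define $\psi$
there by identifying the two local models through the map $\pm1$ on $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tall}]
Extend $\varphi$ to $Z\to Z'$ by $\varphi(gx)=g\varphi(x)$. This is a
bijection, it is a diffeomorphism on $Z^\reg$, and it equals $\psi$ near
the exceptional orbits. Let $U$ be a small invariant open neighborhood of
those orbits. Choose invariant compatible almost complex structures $J$ and
$J'$ that correspond under $\psi$ near $\overline U$. Then $\psi$ is an
isometry there for the associated metrics.

At $x\in C^\reg$ we have $T_xZ=T_xC\oplus\fg\cdot x$ and
\[
T_xM=T_xC\oplus\bigl(\fg\cdot x\oplus J(\fg\cdot x)\bigr).
\]
Here $T_xC$ is the subspace fixed by $T$, and the bracket is its orthogonal
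complement for both $\ow$ and the metric. The two summands in the bracket
are isotropic, and $\ow$ makes them dual to each other. Hence $d\varphi_x$
has a unique extension to a symplectic isomorphism
$L_x\colon T_xM\to T_{\varphi(x)}M'$ that takes $J(\fg\cdot x)$ to
$J'(\fg\cdot\varphi(x))$. On this summand it is the inverse transpose of
$d\varphi_x|_{\fg\cdot x}$. Translating by $G$, the same holds at every
$x\in Z^\reg$. The bundle map $L$ is smooth. By uniqueness it is
equivariant, and it equals $d\psi$ over $U$.

The normal space to $Z^\reg$ at $x$ is $J(\fg\cdot x)$. On a thin invariant
tubular neighborhood of $Z^\reg$, of variable radius, put
\[
F(\exp_xv)=\exp_{\varphi(x)}(L_xv),\qquad v\in J(\fg\cdot x).
\]
Then $dF=L$ along $Z^\reg$, and $F=\psi$ on the fibers over $U$. So the
closed invariant form $F^*\ow'-\ow$ vanishes at the points of $Z^\reg$ and
on the fibers over $U$. Contracting the fibers radially gives an invariant
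primitive that vanishes in the same places. The forms
$(1-t)\ow+tF^*\ow'$ are nondegenerate near $Z^\reg$. On a thinner tube,
Moser's flow therefore corrects $F$ to an equivariant symplectic embedding,
without changing it on $Z^\reg$ or over $U$.

Let $U_0$ be an invariant open neighborhood of the exceptional orbits with
closure in $U$. A thin enough tube meets $U_0$ only in fibers over $U$. So
$F$ and $\psi|_{U_0}$ combine to an equivariant local symplectomorphism on
a neighborhood of $Z$. It maps the compact set $Z$ bijectively to $Z'$, so
it is a diffeomorphism between smaller invariant neighborhoods. It respects
the moment maps because $\Phi'\circ F-\Phi$ is locally constant and
vanishes on $Z$.
\end{proof}

\section{Local uniqueness over zero}\label{S:local}

\begin{proof}[Proof of Theorem A]
An isomorphism preserves the listed invariants. Conversely, assume that
they agree. By Lemma \ref{L:table}, the isotropy data decide whether the
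zero fibers are short. If they are, apply Theorem \ref{T:normal}. If they
are tall and $G=\Su(2)$, they are fixed surfaces and Lemma \ref{L:surface}
applies. If they are tall and $G=\So(3)$, apply Proposition \ref{P:tall}.
In each case we get an isomorphism between neighborhoods of $Z$ and $Z'$.
By compactness these contain the preimages of a small ball about $0$.
\end{proof}

\begin{remark}\label{R:f0}
In all three cases the isomorphism can be chosen to realize any given
bijection of the exceptional orbits in $Z$ and $Z'$ that preserves isotropy
representations.
\end{remark}

\section{The cross-section and the skeleton}\label{S:cross}

From now on, $M$ and $M'$ have the same moment image and principal
stabilizer, and $f$ is an isomorphism of their skeletons.

Let $X$ be the preimage under $\Phi$ of a fixed open ray in $\ft^*$. The
cross-section theorem \cite[Theorem 26.7]{GS2} says that $X$ is a
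symplectic four-manifold on which $T$ acts with moment map $\Phi|_X$.
Moreover $M\smallsetminus Z=G\times_TX$, and at $x\in X$ there is an
$\ow$-orthogonal splitting
\begin{equation}\label{E:split}
T_xM=T_xX\oplus\ft^\perp\cdot x,
\end{equation}
in which the form on the second summand is that of the coadjoint orbit at
$\Phi(x)$. Hence an isomorphism $F\colon X\to X'$ extends, by
$gx\mapsto gF(x)$, to an isomorphism
$M\smallsetminus Z\to M'\smallsetminus Z'$.

The function $h=|\Phi|\colon X\to(0,\infty)$ is proper, its fibers are
connected, and its image is an interval. So $X$ is connected, as are the
sets $X_{<t}=\{h<t\}$ and $X_{\leq t}=\{h\leq t\}$. The kernel $K$ of the
action of $T$ on $X$ is the principal stabilizer of $M$. Thus the same
circle $S^1=T/K$ acts effectively on $X$ and $X'$. We scale the norm so
that its moment map is $h$. An \textbf{$h$-diffeomorphism} is an
orientation preserving equivariant diffeomorphism, between invariant open
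subsets of $X$ and $X'$, that carries $h$ to $h'$.

Near a fixed point there is an equivariant Darboux chart in which
\begin{equation}\label{E:chart}
\lambda\cdot(z,w)=(\lambda^mz,\lambda^nw),\qquad
h=c+\tfrac12(m|z|^2+n|w|^2),\qquad\gcd(m,n)=1.
\end{equation}
The point is isolated if $mn\neq0$, and is a \textbf{saddle} if $mn<0$. Any
fixed component other than a saddle is a local extremum of $h$. It is open
and closed in its level set, so it is the whole level set, and by
properness it is the global minimum or maximum.

Near an orbit with finite stabilizer $\Z_k$, the slice theorem identifies
$X$ with the product of $S^1\times_{\Z_k}\R^2$ and an interval. Here $h$ is
the last coordinate and $\Z_k$ acts faithfully by rotations. So the
exceptional orbits outside $Z$ correspond to the isolated fixed points in
$X$ and to the orbits with $k>1$.

\begin{lemma}\label{L:weights}
The map $f$ sends each isolated fixed point of $X$ to an isolated fixed
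point of $X'$ with the same weights.
\end{lemma}

\begin{proof}
The isolated fixed points give the exceptional orbits outside $Z$ with
stabilizer $T$, so $f$ matches them. Suppose it matches $x$ with $x'$. The
isotropy representations agree up to conjugation by $N$, so the three
nonzero weights of $T$ on $T_xM$ and on $T_{x'}M'$ agree up to one overall
sign. The second summand of \eqref{E:split} has the same weight at both
points. Since $h(x)=h'(x')$, the points are both minima, both saddles, or
both maxima. So the two triples have the same number $j$ of positive
entries. As $j\neq3-j$, the sign is $+$.
\end{proof}

\begin{lemma}\label{L:arcs}
The models of types 3, 4 and 5 contain no exceptional orbits. Every
exceptional orbit that is not of type 1 has a neighborhood in the skeleton
in which a point is determined by its stabilizer and its value of $|\Phi|$.
\end{lemma}

\begin{proof}
Near an exceptional orbit in $X$ with finite stabilizer, the skeleton is an
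arc parametrized by $h$. In the chart \eqref{E:chart} at an isolated fixed
point, only orbits on the two axes can be exceptional, and the stabilizers
of the axes have coprime orders. Type 2 is similar. Only orbits with $v=0$
or $\mu=0$ can be exceptional. Their stabilizers are the center of $G$ and
$\Z_{|n|}$, which meet trivially because the action is effective.

Off the zero fiber, the action is free in types 3, 5 and 7, and all
stabilizers have order two in type 4. In type 6 the nonfree orbits off the
zero fiber form the single arc $v=0$.
\end{proof}

\begin{corollary}\label{C:rigid}
If an $h$-diffeomorphism agrees with $f$ at one exceptional orbit, then it
agrees with $f$ on the component of that orbit in the skeleton of its
domain.
\end{corollary}

\begin{proof}
The set where they agree is closed by continuity and open by Lemma
\ref{L:arcs}.
\end{proof}

\section{Isotopies of level sets}\label{S:isotopy}

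Let $Y\subset X$ and $Y'\subset X'$ be regular level sets, oriented as
boundaries of sublevel sets. In this section all maps between them, and all
isotopies, are equivariant and orientation preserving.

\begin{lemma}\label{L:straighten}
Let $g\colon Y\to Y'$ be a diffeomorphism, and let $\psi$ embed a
neighborhood of finitely many orbits $\orbit_i\subset Y$ into $Y'$. Assume
that $g(\orbit_i)=\psi(\orbit_i)$ whenever $\orbit_i$ is not free. Then $g$
is isotopic to a diffeomorphism that equals $\psi$ near every $\orbit_i$.
\end{lemma}

\begin{proof}
There are finitely many nonfree orbits in $Y'$, so the free orbits form a
principal bundle over a connected surface. Any ordered set of distinct
points of this surface can be moved to any other of the same size by a
compactly supported isotopy, which lifts by a connection. So we may assume
that $g(\orbit_i)=\psi(\orbit_i)$ for all $i$.

Near $\orbit_i$, regard $g^{-1}\psi$ as a germ of a diffeomorphism of
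$S^1\times_{\Z_k}\R^2$ along the zero section. Conjugation by dilations of
$\R^2$ deforms it to its linearization
$[\lambda,y]\mapsto[\lambda\lambda_0,By]$, where $B$ commutes with $\Z_k$
and $\det B>0$. Such matrices form a connected group, namely
$\operatorname{GL}^+(2,\R)$ if $k\leq2$ and $\C^\times$ otherwise. So a
smooth path of germs preserving $\orbit_i$ joins the identity to
$g^{-1}\psi$. Cut off its generating vector field by an invariant function,
and compose $g$ with the resulting isotopy of $Y$.
\end{proof}

For an isolated maximum we need a standard consequence of Smale's theorem
\cite{S}: a compactly supported diffeomorphism of an open annulus is
smoothly isotopic, with compact support, to a power of the Dehn twist. See
also \cite[Proposition 2.4]{FM}.

\begin{lemma}\label{L:ellipsoid}
Let $Y$ be a regular level set in the chart \eqref{E:chart} at an isolated
maximum. Every diffeomorphism $g$ of $Y$ is isotopic to the identity.
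\end{lemma}

\begin{proof}
Only the orbits $z=0$ and $w=0$ can be nonfree. Their stabilizers have
coprime orders, so $g$ preserves each nonfree orbit. By Lemma
\ref{L:straighten} we may assume that $g$ is the identity near both orbits.

Their complement is $(S^1)^2\times(0,1)$, with last coordinate $r$
proportional to $|z|^2$. Since $\gcd(m,n)=1$, we can choose angles
$(\sigma,\theta)$ on $(S^1)^2$ so that the circle acts by translating
$\sigma$. Then
\[
g(\sigma,\theta,r)=\bigl(\sigma+b(\theta,r),\ \bar g(\theta,r)\bigr),
\]
where $\bar g$ is a compactly supported diffeomorphism of the annulus. The
circle-valued function $b$ is trivial near the ends, so it has a real lift,
constant near each end. Deform $\bar g$ to a twist
$(\theta,r)\mapsto(\theta+\gamma(r),r)$, and deform the lift of $b$
linearly to $b(0,r)$. During this process $g$ remains the identity near the
two orbits. Now $g(z,w)=(e^{ia_1(r)}z,e^{ia_2(r)}w)$ for real functions
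$a_1,a_2$ that are constant near each end. Scale these functions to zero.
\end{proof}

\section{Restoring the symplectic form}\label{S:moser}

Moser's method is used for the same purpose in \cite{K,KT1,C}. Because we
work relative to a sublevel set, no cohomological hypothesis is needed.

\begin{lemma}\label{L:moser}
Let $s<c<u$, where $s\in h(X)$ and $c$ is the only critical value in
$[s,u)$. Let $F\colon X_{<u}\to X'_{<u}$ be an $h$-diffeomorphism that is
symplectic on $X_{\leq s}$. Then $F$ is isotopic to an isomorphism through
$h$-diffeomorphisms that equal $F$ on $X_{\leq s}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the vector field generating the circle action, and put
$\Omega=F^*\ow'-\ow$. This form is closed and invariant, it vanishes on
$X_{\leq s}$, and $\iota(\xi)\Omega=0$. So the four-form $\Omega^2$
vanishes where $\xi\neq0$, and hence everywhere. For $\ow_t=\ow+t\Omega$
and $0\leq t\leq1$ it follows that
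\[
\ow_t^2=(1-t)\,\ow^2+t\,(F^*\ow')^2>0.
\]

By Morse--Bott theory for an invariant metric,
$H_2(X_{<u},X_{\leq s};\R)$ is spanned by descending discs. There is one
for each saddle at level $c$, and one if that level is a fixed surface. An
isolated maximum has index four and contributes nothing. These discs are
invariant, and $\xi$ is nonzero on them away from the center, so $\Omega$
restricts to zero on them. Hence $\Omega=d\beta$ for a one-form $\beta$
that vanishes on $X_{\leq s}$. By averaging we take $\beta$ invariant. Then
$d(\beta(\xi))=-\iota(\xi)\Omega=0$, so $\beta(\xi)=0$ on the connected set
$X_{<u}$.

Define $\zeta_t$ by $\iota(\zeta_t)\ow_t=-\beta$. This vector field is
invariant, it vanishes on $X_{\leq s}$, and
$dh(\zeta_t)=-\beta(\xi)=0$. The level sets are compact, so its flow
$\rho_t$ exists for $0\leq t\leq1$. We have $\rho_t^*\ow_t=\ow$, and
$F\circ\rho_t$ is the required isotopy.
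\end{proof}

\section{Global uniqueness}\label{S:global}

\begin{proposition}\label{P:extend}
Let $F_0\colon X_{<t}\to X'_{<t}$ be an isomorphism of nonempty sets that
induces $f$. Then there is an isomorphism $X\to X'$ that induces $f$ and
equals $F_0$ on some nonempty set $X_{<s}$.
\end{proposition}

\begin{proof}
We may assume that $t\leq\max h$. By Lemma \ref{L:weights}, $h$ and $h'$
have the same critical values. Let $c$ be the least one with $c\geq t$, and
choose $s<t$ in $h(X)$ so that $[s,c)$ consists of regular values. We will
construct, for some $u>c$, an isomorphism $X_{<u}\to X'_{<u}$ that induces
$f$ and equals $F_0$ on $X_{\leq s}$. There are finitely many critical
values above $s$, so repeating this step proves the proposition.

Match each isolated fixed point at level $c$ with its image under $f$. By
Lemma \ref{L:weights}, the charts \eqref{E:chart} give an isomorphism
$\psi$ between small balls around these points. It induces $f$ by Corollary
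\ref{C:rigid}. Choose invariant metrics that are Euclidean on these balls.
Fix a small $\eps>0$, and let $Y$ and $Y'$ be the levels $c-\eps$.

The flow of $\nabla h/|\nabla h|^2$ identifies $h^{-1}([s,c))$ with
$Y\times[s,c)$, and likewise in $X'$. An $h$-diffeomorphism over a
subinterval is then just a smooth path of orientation preserving
equivariant diffeomorphisms $Y\to Y'$. Let $g$ be the value at $s$ of the
path given by $F_0$. By Corollary \ref{C:rigid}, applied to the constant
path, $g$ agrees with $f$ on the exceptional orbits in $Y$.

We claim that there is an $h$-diffeomorphism $F_1$ over
$(c-2\eps,c+\eps)$ that equals $\psi$ near the isolated fixed points, and
whose restriction to $Y$ is isotopic to $g$.

\begin{description}
\item[Case 1] The level $c$ is an isolated maximum. Take $F_1=\psi$, and
apply Lemma \ref{L:ellipsoid} to $\psi^{-1}g$.

\item[Case 2] The level $c$ is a fixed surface. By Lemma \ref{L:weights}
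the same holds in $X'$. As in Lemma \ref{L:surface}, neighborhoods of the
two surfaces are disc bundles in Hermitian line bundles. The circle acts on
the fibers with weight $-1$, and $h=c-\frac12|v|^2$. So $g$ is an
isomorphism of principal circle bundles. Let $F_1$ be its fiberwise linear
extension.

\item[Case 3] The fixed points at level $c$ are saddles. In each chart take
$m>0>n$. Let $A$ be the ascending disc $\{w=0,\ h<c+\eps\}$, and let
$\orbit$ be the orbit $Y\cap\{z=0\}$. If $\orbit$ is not free, then
$g(\orbit)=f(\orbit)=\psi(\orbit)$. By Lemma \ref{L:straighten}, $g$ is
isotopic to a map $g_1$ that equals $\psi$ near all the orbits $\orbit$.

Outside the discs $A$, every point over $(c-2\eps,c+\eps)$ lies on the
trajectory through a unique $y\in Y$. Let $F_1$ send it to the point at the
same level on the trajectory through $g_1(y)$. The trajectories that do not
cross level $c$ are those through the orbits $\orbit$, and $g_1$ matches
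them with their counterparts in $X'$. So $F_1$ is an $h$-diffeomorphism
between the complements of the ascending discs.

In a chart, $|z|^{|n|}|w|^m$ is constant along trajectories. Therefore a
point close to $A$ but not on it flows back, inside the chart, to a point
of $Y$ close to $\orbit$. Since $\psi$ preserves trajectories, $F_1=\psi$
at such points. So $F_1$ extends across $A$ by $\psi$.
\end{description}

By the claim, we can choose a smooth path of equivariant diffeomorphisms
$Y\to Y'$ over $[s,c-\eps]$ that follows $F_0$ near $s$ and $F_1$ near
$c-\eps$. Together with $F_0$ and $F_1$, it defines an $h$-diffeomorphism
$F$ on $X_{<u}$, where $u=c+\eps$.

Following trajectories downward, we see that every component of the
skeleton of $X_{<u}$ meets $X_{\leq s}$ or contains an isolated fixed point
at level $c$. So $F$ induces $f$, by Corollary \ref{C:rigid}. Lemma
\ref{L:moser} deforms $F$ to an isomorphism. This still induces $f$,
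because each level contains only finitely many exceptional orbits.
\end{proof}

Lemma \ref{L:arcs} left out type 1. There the skeleton can have symmetries,
but they all come from the model.

\begin{lemma}\label{L:finite}
In the model $G\times_\Gamma\fg^*$ of type 1, the skeleton is a union of
arcs that issue from the central orbit and are parametrized by $|\Phi|$.
Every permutation of the arcs that preserves stabilizers is induced by an
automorphism of the model.
\end{lemma}

\begin{proof}
If $G=\Su(2)$, effectiveness gives $-1\notin\Gamma$, so $\Gamma$ has odd
order and is cyclic. For either group, $\Gamma$ acts faithfully on
$\fg^*\simeq\R^3$, and the arcs correspond to the cone points of
$S^2/\Gamma$. An element $a$ of the normalizer of $\Gamma$ acts on the
model $T^*(G/\Gamma)$ by the automorphism
$[g,\mu]\mapsto[ga^{-1},a\mu]$.

For $\Gamma\neq1$, the orders of the cone points are $(k,k)$, $(2,2,k)$,
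$(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. For $(k,k)$, a half turn reversing the
axis exchanges the two points. For $(2,2,k)$ with $k>2$, the rotation by
$\pi/k$ about the main axis exchanges the points of order two. For
$(2,2,2)$ and $(2,3,3)$, the octahedral group normalizes $\Gamma$ and
induces all permutations of points of equal order. In the remaining cases
the orders are distinct.
\end{proof}

\begin{proof}[Proof of Theorem B]
An isomorphism preserves all the invariants. Conversely, assume that they
agree, and let $f$ be an isomorphism of skeletons. We first find an
isomorphism $F_0$ that induces $f$ near the minimum of $|\Phi|$.

Suppose that $Z\neq\emptyset$. The map $f$ identifies the isotropy data at
$0$. By Theorem A and Remark \ref{R:f0}, there is an isomorphism $F_0$ near
$Z$ that agrees with $f$ on the exceptional orbits in $Z$. Unless $Z$ has
type 1, Lemma \ref{L:arcs} shows that $F_0$ induces $f$ on a smaller
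neighborhood. In type 1 this holds after we compose $F_0$ with an
automorphism from Lemma \ref{L:finite}.

Suppose that $Z=\emptyset$. By Lemma \ref{L:weights}, the minima of $h$ and
$h'$ are either isolated points with the same weights or both surfaces. In
the first case the charts \eqref{E:chart} give $F_0$, and it induces $f$ by
Corollary \ref{C:rigid}. In the second case Lemma \ref{L:surface} gives
$F_0$, and there are no exceptional orbits nearby.

In every case $F_0$ restricts to an isomorphism $X_{<t}\to X'_{<t}$ of
nonempty sets. Proposition \ref{P:extend} gives an isomorphism $X\to X'$,
and hence an isomorphism $M\smallsetminus Z\to M'\smallsetminus Z'$. If
$Z\neq\emptyset$, this map equals $F_0$ wherever $|\Phi|$ is small, so it
extends across $Z$ by $F_0$. The result is an isomorphism $M\to M'$ that
induces $f$.
\end{proof}

\begin{thebibliography}{LMTW}

\bibitem[AH]{AH}
K.~Ahara and A.~Hattori,
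\emph{4-dimensional symplectic $S^1$-manifolds admitting moment map},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{38} (1991), 251--298.

\bibitem[Au]{Au}
M.~Audin,
\emph{The topology of torus actions on symplectic manifolds},
Progress in Mathematics \textbf{93}, Birkh\"auser, 1991.

\bibitem[BL]{BL}
L.~Bates and E.~Lerman,
\emph{Proper group actions and symplectic stratified spaces},
Pacific J. Math. \textbf{181} (1997), 201--229.

\bibitem[BLLT]{BLLT}
M.~Bulois, C.~Lehn, M.~Lehn and R.~Terpereau,
\emph{Towards a symplectic version of the Chevalley restriction theorem},
arXiv:1604.04121.

\bibitem[C]{C}
R.~Chiang,
\emph{Complexity one Hamiltonian $\Su(2)$ and $\So(3)$ actions},
Amer. J. Math. \textbf{127} (2005), 129--168; arXiv:math/0301168.
Our comparisons refer to the arXiv version.

\bibitem[CO]{CO}
X.~Chen and J.~Ou,
\emph{Symplectic aspects of polar actions},
arXiv:1701.07985.

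\bibitem[D]{D}
T.~Delzant,
\emph{Hamiltoniens p\'eriodiques et images convexes de l'application
moment},
Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem[FM]{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[Go]{Go}
E.~Gonz\'alez,
\emph{Classifying semi-free Hamiltonian $S^1$-manifolds},
arXiv:math/0502364.

\bibitem[GS1]{GS1}
V.~Guillemin and S.~Sternberg,
\emph{A normal form for the moment map},
in Differential geometric methods in mathematical physics, Reidel, 1984.

\bibitem[GS2]{GS2}
V.~Guillemin and S.~Sternberg,
\emph{Symplectic techniques in physics},
Cambridge University Press, 1990.

\bibitem[Ig]{Ig}
P.~Iglesias,
\emph{Les $\So(3)$-vari\'et\'es symplectiques et leur classification en
dimension 4},
Bull. Soc. Math. France \textbf{119} (1991), 371--396.

\bibitem[K]{K}
Y.~Karshon,
\emph{Periodic Hamiltonian flows on four dimensional manifolds},
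Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[KT1]{KT1}
Y.~Karshon and S.~Tolman,
\emph{Centered complexity one Hamiltonian torus actions},
Trans. Amer. Math. Soc. \textbf{353} (2001), 4831--4861.

\bibitem[KT2]{KT2}
Y.~Karshon and S.~Tolman,
\emph{Complete invariants for Hamiltonian torus actions with two
dimensional quotients},
arXiv:math/0202167.

\bibitem[KW]{KW}
L.~Kessler and N.~Wardenski,
\emph{On isomorphisms of semi-free Hamiltonian $S^1$-manifolds and fixed
point data},
arXiv:2505.14000.

\bibitem[LMS]{LMS}
E.~Lerman, R.~Montgomery and R.~Sjamaar,
\emph{Examples of singular reduction},
in Symplectic geometry, London Math. Soc. Lecture Note Ser. \textbf{192},
1993, 127--155.

\bibitem[LMTW]{LMTW}
E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward,
\emph{Non-abelian convexity by symplectic cuts},
Topology \textbf{37} (1998), 245--259.

\bibitem[Ma]{Ma}
C.-M.~Marle,
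\emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une
vari\'et\'e symplectique},
Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 227--251.

\bibitem[Mo]{Mo}
J.~Moser,
\emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[S]{S}
S.~Smale,
\emph{Diffeomorphisms of the 2-sphere},
Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[W]{W}
A.~Weinstein,
\emph{Lectures on symplectic manifolds},
CBMS Regional Conference Series in Mathematics \textbf{29}, 1977.

\end{thebibliography}
\end{document}
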